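\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\field}{\Bbbk}
\newcommand{\one}{\mathbf{1}}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\length}{length}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{The smallest linear resolutions of toric diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

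\begin{abstract}
  We give an explicit linear resolution of the diagonal of every normal toric variety $X$.
  Its $i$th term has rank $\binom{\dim X}{i}e(X)$, where $e(X)$ is the volume of the zonotope spanned by the ray generators.
  We prove that no linear resolution of the diagonal, even a virtual one, has smaller rank in any homological degree.
  For complete $X$, the resolutions that attain this bound and begin with a sum of sheaves $\cO(-\alpha,\alpha)$
  are classified by periodic tilings.
  We also determine exactly which of the diagonal modules recently introduced by Yang have linear resolutions.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines how small a linear resolution of the diagonal of a toric variety can be, and it writes down resolutions of that size. The variety need not be complete or simplicial, and the ground field $\field$ is arbitrary.

Two earlier constructions are closest to ours. Brown and Sayrafi \cite[Theorem~1.1]{BrS} gave explicit linear resolutions of length $\dim X$ for smooth projective toric varieties of Picard rank 2, and asked for a generalization. For complete $X$, Yang \cite[Theorem~1.1]{Yan26} then introduced Cohen--Macaulay modules $D_\epsilon$ of codimension $\dim X$. He proved that $D_\epsilon$ has a linear resolution for generic $\epsilon$, and that it sheafifies to the diagonal when $X$ is simplicial and $\epsilon\in[0,1)^n$. That linear resolution is inferred from a nonminimal one, and its ranks and maps are not determined there. The resolutions of \cite{HHL24}, and their minimal versions in \cite{FS24,Han26}, also have length $\dim X$ but are usually not linear. Those of \cite{FH25} are linear under a Koszul hypothesis.

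Fix a normal toric variety $X$ of dimension $d\geq 1$, with fan in $N_\RR$ and character lattice $M$. Let $v_1,\ldots,v_n\in N$ be the primitive ray generators. If they do not span $N_\RR$, we append to the list a basis for a complement of the saturated sublattice they span. Let $L\subseteq\ZZ^n$ be the image of $M$ under $m\mapsto(\langle m,v_i\rangle)_i$, so that $\ZZ^n/L=\Cl(X)$. Set
\[e(X):=\sum_{i_1<\cdots<i_d}\left|\det(v_{i_1},\ldots,v_{i_d})\right|,\]
the volume of the zonotope $\sum_i[0,v_i]$. A \emph{circuit} is a primitive vector $c\in\ZZ^n$ with $\sum c_iv_i=0$ whose support is minimal. It is \emph{mixed} if it has entries of both signs.

Give $S=\field[x_1,\ldots,x_n,y_1,\ldots,y_n]$ its $\Cl(X)\times\Cl(X)$-grading. Put $\Lambda=\{(p,-p) : p\in L\}$, and view $P=\field[\ZZ^{2n}/\Lambda]$ as an $S$-algebra. A subset $\Theta\subseteq\ZZ^n$ is \emph{periodic} if it is a nonempty finite union of cosets of $L$. Such a set defines a module
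\[D_\Theta:=S\cdot\{x^{u}/y^{u} : u\in\Theta\}\subseteq P.\]
Yang's module $D_\epsilon$, for $\epsilon\in\RR^n$, is the one defined by\footnote{The display defining $D_\epsilon^{BC}$ in \cite{Yan26} lets $p$ range over the lattice. The proofs and examples there use all real points, as we do.}
\[\Theta_\epsilon:=\{\lceil p-\epsilon\rceil : p\in L_\RR\}.\]

For $a\in\ZZ^n$ and $Y\subseteq\{1,\ldots,n\}$, let $[a,Y]$ be the cube $a+[0,1]^Y$, and let $\one_j$ be the $j$th unit vector. Let $K_\Theta\subseteq\RR^n$ be the union of the cubes with all vertices in $\Theta$. We define a complex $F_\Theta$ of free $S$-modules. Its $i$th term has one generator for each $L$-orbit of $i$-dimensional cubes of $K_\Theta$, and its differential is
\begin{equation}
  \label{eq:differential}
  \partial[a,Y]=\sum_{j\in Y}(-1)^{|\{i\in Y\,:\,i<j\}|}\bigl(y_j\,[a+\one_j,Y\setminus j]-x_j\,[a,Y\setminus j]\bigr).
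\end{equation}

By a \emph{linear resolution of the diagonal} we mean a bounded complex $F$ of finitely generated graded free $S$-modules with two properties. First, in suitable homogeneous bases, all entries of the differentials are linear forms. Second, the homology of the sheafification of $F$ on $X\times X$ is $\cO_\Delta$, placed in degree $0$. We do not ask that $F$ be acyclic over $S$, and we put no bound on its length.

\begin{theorem}
  \label{thm:main}
  Let $X$ be any normal toric variety of dimension $d\geq 1$.
  \begin{enumerate}
  \item The module $D_\epsilon$ has a linear free resolution if and only if $c\cdot\epsilon\notin\ZZ$ for every mixed circuit $c$. In that case its minimal free resolution is $F_{\Theta_\epsilon}$, whose $i$th term has rank $\binom{d}{i}e(X)$.
  \item We have $(D_\epsilon)^\sim=\cO_\Delta$ for all $\epsilon\in[0,1)^n$. If $X$ is simplicial, this holds for all $\epsilon\in\RR^n$.
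  \item Every linear resolution $F$ of the diagonal satisfies $\rank F_i\geq\binom{d}{i}e(X)$ for all $i$.
  \end{enumerate}
  In particular, $X$ has a linear resolution of the diagonal of length $d$ that has the least possible rank in every homological degree at once.
\end{theorem}

For example, the unshifted module $D_0$ has a linear resolution exactly when no circuit is mixed. In Picard rank 2, the ranks in Theorem~\ref{thm:main} are strictly smaller than those of \cite{BrS} unless $X$ is a $\PP^1$-bundle or a product (Example~\ref{ex:rank-two}).

The first part of Theorem~\ref{thm:main} comes from a description of all the sets $\Theta$ that give short linear resolutions. To state it, define $\rho:\RR^n\to N_\RR$ by $\rho(u)=\sum u_iv_i$.

\begin{definition}
  \label{def:window}
  Two points $u,w\in\ZZ^n$ \emph{conflict} if there is a nonzero $c\in\ker\rho$ such that $c_i(u_i-w_i)>0$ whenever $c_i\neq0$. A set is \emph{separated} if no two of its points conflict. A \emph{window} is a separated periodic set consisting of exactly $e(X)$ cosets of $L$.
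\end{definition}

\begin{theorem}
  \label{thm:windows}
  A separated periodic set consists of at most $e(X)$ cosets of $L$. For a periodic set $\Theta$, the following are equivalent:
  \begin{enumerate}
  \item[(a)] $D_\Theta$ has a linear free resolution of length at most $d$;
  \item[(b)] $\Theta$ is a window;
  \item[(c)] $\rho$ maps $K_\Theta$ bijectively onto $N_\RR$.
  \end{enumerate}
  When these hold, $D_\Theta$ is Cohen--Macaulay of codimension $d$, its minimal free resolution is $F_\Theta$, and $\rank (F_\Theta)_i=\binom{d}{i}e(X)$.
\end{theorem}

Condition (c) says that the cubes of $K_\Theta$ project to a periodic tiling of $N_\RR$ by parallelepipeds with edges among the $v_i$. There are windows not of the form $\Theta_\epsilon$, already for smooth surfaces (Example~\ref{ex:new-window}). Windows account for every optimal resolution whose first term has the shape found in \cite{BrS,Yan26}.

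\begin{theorem}
  \label{thm:classification}
  Let $F$ be a linear resolution of the diagonal with $\rank F_i=\binom{d}{i}e(X)$ for all $i\in\ZZ$. Then $F$ is a free resolution of a Cohen--Macaulay submodule of $P$.

  If moreover $X$ is complete and $F_0$ is a direct sum of modules of the form $S(-\alpha,\alpha)$, then $F\cong F_\Theta$ for a unique window $\Theta$. A window occurs in this way if and only if, for each cone $\sigma$, it contains a point whose coordinates indexed by the rays of $\sigma$ are all zero. If $X$ is simplicial, every window occurs.
\end{theorem}

The hypothesis on $F_0$ cannot be dropped (Example~\ref{ex:dual}), and we do not classify the optimal resolutions that fail it.

Several of our tools have earlier sources. The complex $F_\Theta$ is cellular in the sense of Bayer and Sturmfels \cite{BS98}; see \cite{BPS01} for Lawrence ideals. It can also be seen as a finite piece of the infinite Koszul resolution of the diagonal in \cite{BE21}. Shifting the hyperplane arrangement by $\epsilon$ is an idea of Anderson \cite{And24}, who also shows that the shifted arrangement is transverse exactly when $c\cdot\epsilon\notin\ZZ$ for \emph{all} circuits. For such $\epsilon$, our tiling is the dual of the arrangement, as in de Bruijn's multigrid method \cite{dB81}. The equivalence of (b) and (c) is a periodic analogue of a theorem of Galashin and Postnikov \cite[Theorem~2.7]{GP} on tilings of a zonotope, and we have adapted their notion of separation. The lower bound uses Beilinson's theorem in the way familiar from the study of Ulrich sheaves \cite{ES03}. Classifications of a similar kind appear for tilting bundles in low Picard rank \cite{Tom25} and for compactified Jacobians \cite{Viv23}. Our proofs do not depend on the results of \cite{Yan26}.

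\section{Background}
\label{sec:background}

Our inductions pass through lattices that do not come from fans. So through the end of Section~\ref{sec:cubical}, $L\subseteq\ZZ^n$ is an arbitrary lattice of rank $d\geq0$. We put $N=\Hom(L,\ZZ)$ and let $v_i\in N$ be the $i$th coordinate function. The definitions of the introduction make sense in this generality, with $e(L)$ written for $e(X)$, and $\ker\rho=L^\perp$.

\subsection*{Lattices and Circuits}

A set of indices is \emph{independent}, or a \emph{basis}, if the corresponding vectors $v_i$ are. For a basis $B$, put
\[m(B):=|\det(v_i : i\in B)|=[\ZZ^B:L|_B],\]
so that $e(L)=\sum_Bm(B)$. For every nonzero $c\in L^\perp$ there is a circuit $c'$ with $c_ic'_i>0$ whenever $c_i'\neq0$. Hence two points that conflict do so by way of a circuit.

Let $\pi_j$ forget the $j$th coordinate. The \emph{deletion} and \emph{contraction} of $j$ are the lattices
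\[L\setminus j:=\pi_j(L),\qquad L/j:=\pi_j(\{p\in L : p_j=0\}).\]
We have $(L/j)^\perp=\pi_j(L^\perp)$, while $(L\setminus j)^\perp$ consists of the vectors of $L^\perp$ with $j$th coordinate zero.

The index $j$ is a \emph{loop} if $v_j=0$, and a \emph{coloop} if it lies in every basis. Suppose $j$ is not a loop, and let $g_j>0$ generate the group of $j$th coordinates of $L$. The bases of $L/j$ are the sets $B\setminus j$ for bases $B$ containing $j$, and
\begin{equation}
  \label{eq:contraction}
  m(B)=g_j\cdot m_{L/j}(B\setminus j).
\end{equation}
If $j$ is a coloop, then $L$ contains a positive multiple of $\one_j$ and $e(L)=g_j\,e(L/j)$. Otherwise $\pi_j$ is injective on $L$, and $e(L)=g_j\,e(L/j)+e(L\setminus j)$.

For an $L$-invariant set $\Theta$, write $\#\Theta$ for its number of $L$-orbits. Write $f_Y(\Theta)$ for the number of $L$-orbits of cubes $[a,Y]$ in $K_\Theta$. Finally, $\one_Y:=\sum_{j\in Y}\one_j$.

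\subsection*{Cubical Complexes}

A \emph{box} in $\RR^n$ is a product of closed intervals, possibly unbounded, whose finite endpoints are integers. Homology is taken over $\field$, and \emph{acyclic} means having the homology of a point.

\begin{definition}
  A set $\Theta\subseteq\ZZ^n$ is \emph{lopsided} if $K_\Theta\cap Q$ is empty or acyclic for every box $Q$.
\end{definition}

It is enough to check bounded boxes, since homology commutes with increasing unions. The name and the next two lemmas are modeled on the theory of lopsided subsets of $\{0,1\}^n$ \cite{Law83,BCDK06}.

For an index $j$ and an integer $t$, define the \emph{slice}
\[\Theta^{j,t}:=\{\pi_j(u) : u_j=t\text{ and }u,u+\one_j\in\Theta\}.\]
The map $\pi_j$ identifies $K_\Theta\cap\{s_j=t+\frac12\}$ with $K_{\Theta^{j,t}}$. If $\Theta$ consists of finitely many $L$-orbits, then $\Theta^{j,t}$ consists of finitely many $L/j$-orbits.

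Let $Q$ be a box whose $j$th interval contains $t$ and $t+1$. Put $Q^-=Q\cap\{s_j\leq t\}$, $Q^+=Q\cap\{s_j\geq t+1\}$, and $W=K_{\Theta^{j,t}}\cap\pi_j(Q)$. The cubes of $K_\Theta\cap Q$ that lie in neither $Q^-$ nor $Q^+$ correspond to the cubes of $W$. This gives a long exact sequence
\begin{equation}
  \label{eq:cut}
  \cdots\to H_i(W)\to H_i(K_\Theta\cap Q^-)\oplus H_i(K_\Theta\cap Q^+)\to H_i(K_\Theta\cap Q)\to H_{i-1}(W)\to\cdots.
\end{equation}

\begin{lemma}
  \label{lem:cutting}
  Let $\Theta\subseteq\ZZ^n$.
  \begin{enumerate}
  \item If $K_\Theta$ is acyclic and every slice of $\Theta$ is lopsided, then $\Theta$ is lopsided.
  \item If $\Theta$ is lopsided, then so is every slice. Moreover, in the notation above, $W$ is nonempty if and only if $K_\Theta$ meets both $Q^-$ and $Q^+$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) Every box is obtained from $\RR^n$ by finitely many steps that replace $Q$ with $Q^-$ or $Q^+$. So assume that $K_\Theta\cap Q$ is empty or acyclic, and consider its two halves $K_\Theta\cap Q^\pm$. If $W$ is empty, then $K_\Theta\cap Q$ is the disjoint union of the halves, so each is empty or acyclic. Otherwise $W$ is acyclic and both halves are nonempty. By \eqref{eq:cut}, the halves have no higher homology, and their groups $H_0$ have total dimension $2$. Thus both are acyclic.

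  (2) If one half is empty, then $W$ is empty. If neither is, then both halves and $K_\Theta\cap Q$ are acyclic, and \eqref{eq:cut} shows that $W$ is acyclic. Every box in $\RR^{n-1}$ has the form $\pi_j(Q)$.
\end{proof}

Let $Y$ be a set of indices and let $t\in\ZZ^Y$. We say that $\Theta$ \emph{shatters} $(Y,t)$ if, for every $I\subseteq Y$, some $u\in\Theta$ has $u_i>t_i$ for $i\in I$ and $u_i\leq t_i$ for $i\in Y\setminus I$.

\begin{lemma}
  \label{lem:shatter}
  Let $\Theta$ be lopsided. If $\Theta$ shatters $(Y,t)$, then $K_\Theta$ contains a cube $[a,Y]$ with $a|_Y=t$. In particular, if $\Theta$ is also periodic, such a cube exists for every independent $Y$ and every $t\in\ZZ^Y$.
\end{lemma}
\begin{proof}
  We induct on $|Y|$, the case $Y=\emptyset$ being clear. Pick $j\in Y$. Apply Lemma~\ref{lem:cutting}(2) to each of the boxes obtained by choosing $s_i\leq t_i$ or $s_i\geq t_i+1$ for every $i\in Y\setminus j$. It shows that $\Theta^{j,t_j}$ is lopsided and shatters $(Y\setminus j,t|_{Y\setminus j})$. The cube in the slice given by induction corresponds to the required cube of $K_\Theta$.

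  If $Y$ is independent, then $L|_Y$ has finite index in $\ZZ^Y$. So a single coset of $L$ already shatters $(Y,t)$.
\end{proof}

\section{Counting Separated Sets}
\label{sec:separated}

In this section we bound the size of a separated set from both sides. The lower bound comes from projecting its cubes to $N_\RR$.

\begin{lemma}
  \label{lem:injective}
  Let $\Theta$ be a separated periodic set.
  \begin{enumerate}
  \item The map $\rho$ is injective on $K_\Theta$. In particular, $\dim K_\Theta\leq d$.
  \item We have $\#\Theta\geq\sum_Bf_B(\Theta)$, where the sum is over bases.
  \item If $f_B(\Theta)=m(B)$ for every basis $B$, then $\rho(K_\Theta)=N_\RR$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) Suppose that $s,s'\in K_\Theta$ and that $c=s-s'$ is a nonzero element of $L^\perp$. Rounding each coordinate of a point of $K_\Theta$ up or down produces a vertex of the smallest cube containing it, hence a point of $\Theta$. Round $s$ up and $s'$ down in the coordinates where $c_i>0$, and round them the other way elsewhere. The two resulting points conflict by way of $c$.

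  (2) Choose $\eta\in N_\RR$ outside every hyperplane spanned by some of the $v_i$. Each $d$-cube $\gamma$ of $K_\Theta$ has a unique vertex $u$ such that $\rho(u)+\delta\eta$ lies in the interior of $\rho(\gamma)$ for all small $\delta>0$. By (1), these interiors are pairwise disjoint. So $\gamma\mapsto u$ is an $L$-equivariant injection.

  (3) Normalize volume so that $N$ has covolume $1$. Let $A$ be the matrix with columns $v_i$ in a basis of $N$. In the dual basis of $L$, the map $\rho:L\to N$ has matrix $AA^{T}$. By the Cauchy--Binet formula, the torus $N_\RR/\rho(L)$ has volume $\sum_Bm(B)^2$. The image of $K_\Theta$ in this torus is closed, and by (1) it has volume $\sum_Bf_B(\Theta)m(B)$. A closed subset of full volume is the whole torus.
\end{proof}

The upper bound is proved by deletion and contraction.

\begin{proposition}
  \label{prop:count}
  If $\Theta\subseteq\ZZ^n$ is $L$-invariant and separated, then $\#\Theta\leq e(L)$. If equality holds, then for every set of indices $Y$,
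  \[f_Y(\Theta)=\sum_{B\supseteq Y}m(B).\]
\end{proposition}
\begin{proof}
  We induct on $n$. If $d=0$, then $e(L)=1$ and any two distinct points conflict, so the statement holds. Suppose $d>0$, and let $j$ be any index that is not a loop. Write points of $\ZZ^n$ as $(z,t)$, where $t$ is the $j$th coordinate. For $t\in\ZZ$, put
  \[\Psi_t:=\{z\in\ZZ^{n-1} : (z,t'),(z,t'')\in\Theta\text{ for some }t'\leq t<t''\}.\]

  The set $\Psi_t$ is $L/j$-invariant, and we claim it is separated for $L/j$. Suppose that $z,z'\in\Psi_t$ conflict by way of $\pi_j(c)$, where $c\in L^\perp$. Each of $z$ and $z'$ has lifts to $\Theta$ on both sides of $t+\frac12$. We may therefore choose lifts $u$ and $w$ such that $u_j-w_j$ has the sign of $c_j$ if $c_j\neq0$. Then $u$ and $w$ conflict by way of $c$, a contradiction. By induction, $\#\Psi_t\leq e(L/j)$.

  Call $(z,t)\in\Theta$ a \emph{top} point if no $(z,t'')$ with $t''>t$ lies in $\Theta$. An orbit of points that are not top has a representative $(z,t)$ with $0\leq t<g_j$. Here $t$ is unique, $z$ is unique modulo $L/j$, and $z\in\Psi_t$. The number of these orbits is therefore at most
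  \begin{equation}
    \label{eq:not-top}
    \sum_{t=0}^{g_j-1}\#\Psi_t\leq g_j\,e(L/j).
  \end{equation}
  If $j$ is a coloop, there are no top points. Otherwise, $\pi_j$ sends the $L$-orbits of top points injectively to $L\setminus j$-orbits in $\pi_j(\Theta)$. The set $\pi_j(\Theta)$ is separated for $L\setminus j$, so there are at most $e(L\setminus j)$ orbits of top points. In both cases $\#\Theta\leq e(L)$.

  Now suppose that $\#\Theta=e(L)$, so that the bound \eqref{eq:not-top} is attained. Then $\#\Psi_t=e(L/j)$, and $(z,t)\in\Theta$ for every $z\in\Psi_t$. By translation, this holds for all $t\in\ZZ$. If $z\in\Psi_t$, then either $(z,t+1)\in\Theta$ or $z\in\Psi_{t+1}$, and the second alternative implies the first. Hence $\Psi_t=\Theta^{j,t}$. For $Y$ containing $j$, induction and \eqref{eq:contraction} give
  \[f_Y(\Theta)=\sum_{t=0}^{g_j-1}f_{Y\setminus j}(\Theta^{j,t})=g_j\sum_{B\supseteq Y}m_{L/j}(B\setminus j)=\sum_{B\supseteq Y}m(B).\]
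  This proves the formula whenever $Y$ contains an index that is not a loop. If $Y$ contains a loop, both sides are zero. If $Y$ is empty, the formula is our assumption.
\end{proof}

Combining the two bounds gives a convenient test.

\begin{lemma}
  \label{lem:test}
  Let $\Theta$ be a separated periodic set. Suppose that for every basis $B$ and every $t\in\ZZ^B$ there is a cube $[a,B]\subseteq K_\Theta$ with $a|_B=t$. Then $\Theta$ is a window.
\end{lemma}
\begin{proof}
  Cubes whose vectors $t$ are distinct modulo $L|_B$ lie in distinct orbits, so $f_B(\Theta)\geq m(B)$. Lemma~\ref{lem:injective}(2) gives $\#\Theta\geq e(L)$, and Proposition~\ref{prop:count} gives the reverse inequality.
\end{proof}

\section{Cubical Resolutions}
\label{sec:cubical}

Let $\Theta$ be periodic. The ring $S$ and the module $D_\Theta$ are graded by $\ZZ^{2n}/\Lambda$. This refines the standard grading, in which $D_\Theta$ is generated in degree $0$. As usual, $D_\Theta$ has a \emph{linear resolution} if the $i$th term of its minimal free resolution is generated in standard degree $i$ for all $i$.

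Give the generator $[a,Y]$ of $F_\Theta$ the degree $(a+\one_Y,-a)$, and augment $F_\Theta$ by $[a,\emptyset]\mapsto x^a/y^a$. All of the maps are then homogeneous, and $(F_\Theta)_i$ is generated in standard degree $i$.

\begin{proposition}
  \label{prop:linear}
  For a periodic set $\Theta$, the following are equivalent:
  \begin{enumerate}
  \item $\Theta$ is lopsided;
  \item $F_\Theta$ is a free resolution of $D_\Theta$;
  \item $D_\Theta$ has a linear resolution.
  \end{enumerate}
  When these hold, $F_\Theta$ is the minimal free resolution of $D_\Theta$.
\end{proposition}
\begin{proof}
  Fix $u,w\in\ZZ^n$ and let $Q=\{s\in\RR^n : w\leq s\leq u\}$. The component of $F_\Theta$ whose degree is the class of $(u,-w)$ has a basis indexed by the cubes $[a,Y]\subseteq K_\Theta$ with $w\leq a$ and $a+\one_Y\leq u$. By \eqref{eq:differential}, this component is the cellular chain complex of $K_\Theta\cap Q$. The same component of $D_\Theta$ is $\field$ if $Q$ meets $\Theta$, and zero otherwise. This proves that (1) and (2) are equivalent. The entries of \eqref{eq:differential} are linear forms, so (2) implies (3) and the last assertion.

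  Assume (3), so that $D_\Theta$ has regularity $0$. We prove that the augmented complex is exact at $(F_\Theta)_i$ by induction on $i$. Let $Z_i\subseteq(F_\Theta)_i$ be the module of cycles, and put $Z_{-1}=D_\Theta$. The inductive hypothesis gives exact sequences
  \[0\to Z_k\to(F_\Theta)_k\to Z_{k-1}\to0\qquad(0\leq k\leq i).\]
  These show that $Z_i$ has regularity at most $i+1$. It is therefore generated in standard degrees at most $i+1$.

  A nonzero homogeneous generator of $Z_i$ is thus a reduced $i$-cycle $z$ of $K_\Theta\cap Q$, for a box $Q$ whose side lengths sum to at most $i+1$. Since $Q$ is contractible, $z$ bounds a chain of unit cubes in $Q$. So $Q$ contains an $(i+1)$-cube, and hence is one. Then $z$ is a nonzero multiple of the boundary of $Q$, and all vertices of $Q$ lie in $\Theta$. Thus $Q\subseteq K_\Theta$, and $z$ is a boundary in $F_\Theta$.
\end{proof}

Next we show that tilings are lopsided.

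\begin{proposition}
  \label{prop:tiling}
  If $\Theta$ is periodic and $\rho$ maps $K_\Theta$ bijectively onto $N_\RR$, then $\Theta$ is lopsided.
\end{proposition}
\begin{proof}
  The set $K_\Theta$ lies within a bounded distance of $L_\RR$, on which $\rho$ is injective. So $\rho$ is proper on $K_\Theta$, and its inverse $s:N_\RR\to K_\Theta$ is a homeomorphism. In particular, $K_\Theta$ is acyclic. The images of the cubes form a locally finite cover of $N_\RR$. The images of the $d$-cubes $[a,B]$ have dense and closed union, so they already cover $N_\RR$. For each such cube, $B$ is a basis.

  We induct on $d$. By Lemma~\ref{lem:cutting}(1), it suffices to show that each slice $\Theta^{j,t}$ is lopsided. If $j$ is a loop, the slice is empty, because $\rho(\one_j)=0$. This covers the case $d=0$. If $j$ is not a loop, we show that the slice satisfies the hypothesis of the proposition for $L/j$.

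  For that lattice, the target of $\rho$ is $N_\RR/\RR v_j$. So we must show that for every $\xi\in N_\RR$, the continuous function
  \[h(r):=s_j(\xi+rv_j)\]
  takes the value $t+\frac12$ exactly once. Consider the interval of $r$ for which $\xi+rv_j$ lies in $\rho([a,B])$. If $j\in B$, then $h$ has slope $1$ on this interval. If $j\notin B$, then $h$ is constant on it, with the integer value $a_j$. Thus $h$ is nondecreasing and takes each nonintegral value at most once.

  Let $\Pi$ be the orthogonal projection of $\RR^n$ onto $L_\RR$. For $z\in\RR^n$ we have $s(\rho(z))-z\in L^\perp$, so $s(\rho(z))-\Pi z$ is bounded independently of $z$. It follows that $h(r)=r\,\|\Pi\one_j\|^2+O(1)$. Since $j$ is not a loop, $\Pi\one_j\neq0$. Hence $h$ is surjective.
\end{proof}

We can now prove the characterization of windows.

\begin{proof}[Proof of Theorem~\ref{thm:windows}]
  The first assertion is part of Proposition~\ref{prop:count}.

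  Assume (b). Proposition~\ref{prop:count} gives $f_B(\Theta)=m(B)$ for every basis $B$. Parts (1) and (3) of Lemma~\ref{lem:injective} then give (c).

  Assume (c). Then $\dim K_\Theta=d$, and Propositions~\ref{prop:tiling} and~\ref{prop:linear} give (a).

  Assume (a). By Proposition~\ref{prop:linear}, $\Theta$ is lopsided and $F_\Theta$ is the minimal resolution, so $\dim K_\Theta\leq d$. Suppose that $u,w\in\Theta$ conflict by way of a circuit $c$ with support $C$. Enlarge $C$ to a set $Y$ of $d+1$ indices whose vectors span $N_\RR$. The projection of $L_\RR$ to $\RR^Y$ is then the hyperplane $c^\perp$. Define $t\in\ZZ^Y$ by $t_i=\min(u_i,w_i)$ for $i\in C$, and $t_i=0$ otherwise.

  We claim that $\Theta$ shatters $(Y,t)$. Fix a sign for each index of $Y$. If the signs on $C$ are neither those of $c$ nor those of $-c$, then some $p\in L$ has exactly the chosen signs on $Y$. In this case $u+rp$ lies in the required orthant for all large integers $r$. In the two remaining cases, choose $p\in L$ that vanishes on $C$ and has the chosen signs on $Y\setminus C$. Then $u+rp$ lies in the required orthant if the signs on $C$ are those of $c$, and $w+rp$ does if they are those of $-c$. This proves the claim.

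  By Lemma~\ref{lem:shatter}, $K_\Theta$ contains a cube of dimension $d+1$, a contradiction. So $\Theta$ is separated. The second part of Lemma~\ref{lem:shatter}, together with Lemma~\ref{lem:test}, now gives (b).

  Finally, let $\Theta$ be a window. By Proposition~\ref{prop:count},
  \[\rank(F_\Theta)_i=\sum_{|Y|=i}\ \sum_{B\supseteq Y}m(B)=\binom{d}{i}e(L).\]
  The variables are nonzerodivisors on $D_\Theta$. Inverting them turns $D_\Theta$ into $P$, which has dimension $2n-d$. So $D_\Theta$ has codimension $d$. This equals its projective dimension, so $D_\Theta$ is Cohen--Macaulay.
\end{proof}

\section{Diagonal Resolutions}
\label{sec:diagonal}

We return to the toric variety $X$. For a cone $\sigma$, let $\sigma(1)$ be the set of indices of its rays. The sheaf $D^\sim$ of a graded $S$-module $D$ is defined as in \cite[Section~5.3]{CLS11}. To obtain its sections on $U_\sigma\times U_\tau$, invert the $x_i$ with $i\notin\sigma(1)$ and the $y_j$ with $j\notin\tau(1)$, and take the part of degree $(0,0)$. This is an exact functor. If vectors were appended to the list of ray generators, their variables are inverted on every chart. The sheaf of $S(\alpha,\beta)$ is reflexive of rank one, and it is a line bundle when $X$ is smooth.

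The part of $P$ of degree $(0,0)$ is $\field[M]$, with basis $\{x^m : m\in L\}$. Inside it, the sections of $\cO_\Delta$ on $U_\sigma\times U_\tau$ are the functions on $U_{\sigma\cap\tau}$. They are spanned by the $x^m$ with $m_i\geq0$ for all $i\in\sigma(1)\cap\tau(1)$.

\begin{proposition}
  \label{prop:sheaf}
  For a periodic set $\Theta$, the sheaf $(D_\Theta)^\sim$ is a subsheaf of $\cO_\Delta$. The two are equal if and only if, for every cone $\sigma$, some $u\in\Theta$ vanishes on $\sigma(1)$.
\end{proposition}
\begin{proof}
  The sections of $(D_\Theta)^\sim$ on $U_\sigma\times U_\tau$ are spanned by monomials. The monomial $x^m$ is such a section if and only if some $u\in\Theta$ satisfies
  \begin{equation}
    \label{eq:section}
    u_i\leq m_i\ \text{ for } i\in\sigma(1),\qquad u_j\geq0\ \text{ for } j\in\tau(1).
  \end{equation}
  This forces $m_i\geq0$ on $\sigma(1)\cap\tau(1)$, which gives the inclusion. Taking $\sigma=\tau$ and $m=0$ shows that the stated condition is necessary for equality.

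  Conversely, suppose that the condition holds. Let $m\in L$ be nonnegative on $\sigma(1)\cap\tau(1)$, and choose $w\in\Theta$ vanishing on this set. By the separation lemma \cite[Lemma~1.2.13]{CLS11}, there is a $p\in L$ that is positive on $\sigma(1)\setminus\tau(1)$, zero on $\sigma(1)\cap\tau(1)$, and negative on $\tau(1)\setminus\sigma(1)$. For a large integer $r$, the point $u=w-rp$ satisfies \eqref{eq:section}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and (2)]
  We start with (2). If $\epsilon\in[0,1)^n$, then $0\in\Theta_\epsilon$. If $\sigma$ is simplicial and $\epsilon$ is arbitrary, choose $p\in L_\RR$ agreeing with $\epsilon$ on $\sigma(1)$. Then $\lceil p-\epsilon\rceil$ vanishes on $\sigma(1)$. In both cases Proposition~\ref{prop:sheaf} applies.

  For (1), observe that $\Theta_\epsilon$ is periodic, since it is $L$-invariant and lies within a bounded distance of $L_\RR$. It is also separated. Indeed, if $\lceil p-\epsilon\rceil$ and $\lceil q-\epsilon\rceil$ conflicted by way of $c$, then $c_i(p_i-q_i)>0$ on the support of $c$, whereas $c\cdot(p-q)=0$. Hence $F_{\Theta_\epsilon}$ has length at most $d$ by Lemma~\ref{lem:injective}(1). By Proposition~\ref{prop:linear} and Theorem~\ref{thm:windows}, $D_\epsilon$ has a linear resolution if and only if $\Theta_\epsilon$ is a window, and that resolution is then as stated. It remains to decide when $\Theta_\epsilon$ is a window.

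  Suppose that $c\cdot\epsilon\notin\ZZ$ for every mixed circuit $c$. We verify the hypothesis of Lemma~\ref{lem:test}. Given a basis $B$ and $t\in\ZZ^B$, let $p\in L_\RR$ be the point with $(p-\epsilon)|_B=t$, and put $a=\lceil p-\epsilon\rceil$. For $I\subseteq B$, let $q\in L_\RR$ be the point agreeing with $\one_I$ on $B$. We claim that
  \[\lceil p+\delta q-\epsilon\rceil=a+\one_I\qquad\text{for small }\delta>0.\]
  This is clear in the coordinates of $B$, and in those where $p-\epsilon$ is not an integer. For any other index $j$, let $c$ be the circuit supported in $B\cup\{j\}$ with $c_j>0$. Then $c\cdot\epsilon=-c\cdot(p-\epsilon)$ is an integer, so $c$ is not mixed, and $c\geq0$. Now $c\cdot q=0$ gives $q_j\leq0$, so the $j$th ceiling does not change. The claim shows that $[a,B]\subseteq K_{\Theta_\epsilon}$. Thus $\Theta_\epsilon$ is a window.

  Conversely, suppose that $\Theta_\epsilon$ is a window, hence lopsided, and that $c\cdot\epsilon\in\ZZ$ for a mixed circuit $c$ with support $C$. As $c$ is primitive, there is a $t\in\ZZ^C$ with $c\cdot t=-c\cdot\epsilon$. Pick $j\in C$. By Lemma~\ref{lem:shatter}, $K_{\Theta_\epsilon}$ contains a cube $[a,C\setminus j]$ with $a_i=t_i$ for $i\in C\setminus j$. Replacing $c$ by $-c$ if necessary, we may assume that $c_j>0$ if and only if $a_j>t_j$. Some vertex $u=\lceil p-\epsilon\rceil$ of this cube then has $u_i>t_i$ where $c_i>0$, and $u_i\leq t_i$ where $c_i<0$. The same inequalities hold with $p_i-\epsilon_i$ in place of $u_i$. Since $c$ has a positive entry, we get $c\cdot(p-\epsilon)>c\cdot t$. This says that $c\cdot p>0$, which is impossible for $p\in L_\RR$.
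\end{proof}

There are finitely many circuits, so almost every $\epsilon\in[0,1)^n$ satisfies the condition in (1). In particular, windows and linear resolutions of the diagonal exist for every $X$.

\section{Lower Bounds for Linear Resolutions}
\label{sec:lower}

The lower bound comes from a change of viewpoint: a linear complex over $S$ is also a complex of sheaves on $\PP^{2n-1}$. We restrict it to a general $d$-plane and use three standard facts about $\PP^d$.
\begin{itemize}
\item Bott's formula: for $0\leq i,j\leq d$, the group $H^q(\PP^d,\Omega^i(i-j))$ is $\field$ if $q=i=j$, and zero otherwise.
\item Beilinson's theorem \cite{Bei78}: if $\cG\in D^b(\PP^d)$ and $\HH^*(\cG\otimes\Omega^i(i))=0$ for $0\leq i\leq d$, then $\cG=0$.
\item An object of $D^b(\PP^d)$ supported on a disjoint union of two closed sets is the direct sum of objects supported on each \cite[Lemma~3.9]{Huy06}.
\end{itemize}

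Let $S'$ be obtained from $S$ by inverting all of the variables. It contains a unit of every degree in $\Cl(X)\times\Cl(X)$. So a graded $S'$-module is determined by its part of degree $(0,0)$, that is, by its sheaf on the dense torus of $X\times X$. Every linear resolution $F$ of the diagonal therefore satisfies
\begin{equation}
  \label{eq:torus}
  H_0(F)\otimes_SS'\cong P,\qquad H_i(F)\otimes_SS'=0\ \text{ for } i\neq0.
\end{equation}
The next proposition uses nothing else about $F$, and it proves Theorem~\ref{thm:main}(3).

\begin{proposition}
  \label{prop:lower}
  Let $F$ be a bounded complex of finitely generated free $S$-modules whose differentials are matrices of linear forms, and suppose that \eqref{eq:torus} holds. Then $\rank F_i\geq\binom{d}{i}e(X)$ for all $i$.

  If equality holds for all $i\in\ZZ$, then $F$ is a free resolution of $H_0(F)$, this module is Cohen--Macaulay of codimension $d$, and every variable is a nonzerodivisor on it.
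\end{proposition}
\begin{proof}
  The conclusions descend along field extensions, so we may assume that $\field$ is algebraically closed. Put $b_i=\rank F_i$. Placing the basis of $F_i$ in standard degree $i$ gives a complex $\cF$ on $\PP^{2n-1}$ with $\cF_i=\cO(-i)^{b_i}$. Let $\TT\subseteq\PP^{2n-1}$ be the complement of the coordinate hyperplanes. Let $V\subseteq\TT$ be the closed subscheme defined by the quotient $P$ of $S'$. It has codimension $d$ and is cut out by $d$ binomials, so it is Cohen--Macaulay. By \eqref{eq:torus}, the complex $\cF|_\TT$ is quasi-isomorphic to an invertible sheaf on $V$.

  Choose a general linear subspace $E\cong\PP^d$. It misses $\overline V\setminus V$, and it meets $V$ in a finite scheme $\Gamma$. Put $\cG=\cF|_E$. The equations of $E$ form a regular sequence on $V$ at each point of $\Gamma$, so $\cG|_{E\cap\TT}\simeq\cO_\Gamma$. The support of $\cG$ therefore lies in the disjoint union of the closed sets $\Gamma$ and $E\setminus\TT$. Hence
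  \[\cG\simeq\cO_\Gamma\oplus\cG',\]
  where $\cG'$ is supported on $E\setminus\TT$.

  Fix $i$ with $0\leq i\leq d$. In the hypercohomology spectral sequence of $\cG\otimes\Omega^i(i)$, the terms of total degree $0$ are $H^j(E,\Omega^i(i-j))^{b_j}$ for $0\leq j\leq d$. Bott's formula gives
  \begin{equation}
    \label{eq:bound}
    b_i\geq\dim\HH^0(\cG\otimes\Omega^i(i))=\binom{d}{i}\length\Gamma+\dim\HH^0(\cG'\otimes\Omega^i(i)).
  \end{equation}
  Suppose that $F$ is concentrated in degrees $0,\ldots,d$. Then Bott's formula shows more: the first inequality in \eqref{eq:bound} is an equality, and $\HH^k(\cG\otimes\Omega^i(i))=0$ for $k\neq0$.

  The scheme $\Gamma$ does not depend on $F$, so we may compute its length using $F_\Theta$ for a window $\Theta$. The homology of that complex is supported on $\overline V$, so its $\cG'$ is zero. Taking $i=0$ gives $\length\Gamma=e(X)$. Now \eqref{eq:bound} proves the lower bound for every $F$.

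  Assume that equality holds for all $i$. Then $F$ is concentrated in degrees $0,\ldots,d$. By the above, $\HH^*(\cG'\otimes\Omega^i(i))=0$ for $0\leq i\leq d$, so $\cG'=0$. Let $Z\subseteq\PP^{2n-1}$ be the support of the homology of $\cF$. Since $\cF$ is a bounded complex of vector bundles, $Z\cap E$ is the support of $\cG$, which is $\Gamma$. So the closed set $Z\setminus\TT$ misses a $d$-plane, and its codimension is greater than $d$. Also $Z\cap\TT=V$.

  It follows that $F_{\mathfrak p}$ is exact for every prime $\mathfrak p$ of height less than $d$. As $F$ has length $d$, the acyclicity lemma of Peskine and Szpiro \cite{PS73} shows that $F$ resolves $H_0(F)$. This module has codimension $d$ and projective dimension at most $d$. So it is Cohen--Macaulay, and its associated primes all have height $d$. A prime in its support that contains a variable has height greater than $d$. Thus no variable is a zerodivisor.
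\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
  By Proposition~\ref{prop:lower}, $F$ resolves a Cohen--Macaulay module $H$ that embeds in $H\otimes_SS'$. We identify the latter with $P$ using the given isomorphism $H^\sim\cong\cO_\Delta$ over the dense torus. Then $H\subseteq P$, and $H^\sim=\cO_\Delta$ as subspaces of $\field[M]$ on every chart. This proves the first assertion.

  Now assume that $X$ is complete and that $F_0$ has the stated form. A basis element of degree $(\alpha,-\alpha)$ maps to $f\cdot x^u/y^u$, where $f\in\field[M]$ and $u\in\ZZ^n$ represents $\alpha$. The element $x^u/y^u\in P$ does not depend on the representative. Let $\sigma$ be the ray spanned by $v_i$. Since $v_i$ is primitive, we may choose $u$ with $u_i=0$. Then $x^u/y^u$ is a monomial in the variables that are inverted on $U_\sigma\times U_\sigma$. So $f$ is a section of $H^\sim$ on that chart, which means that $f$ is regular on $U_\sigma$. This holds for every ray and $X$ is complete, so $f$ is constant.

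  Therefore $H=D_\Theta$ for a periodic set $\Theta$, and the basis of $F_0$ maps into standard degree $0$. So $F$ is a linear resolution of $D_\Theta$ of length $d$, and $\Theta$ is a window by Theorem~\ref{thm:windows}. The complexes $F$ and $F_\Theta$ are minimal graded free resolutions of the same module, so they are isomorphic. The degrees of the generators of $F_0$ determine $\Theta$.

  Proposition~\ref{prop:sheaf} shows that $\Theta$ satisfies the condition on cones. Together with Theorem~\ref{thm:windows}, it also shows that every window satisfying this condition gives a linear resolution of the diagonal of the required form. If $X$ is simplicial, each $\sigma(1)$ is independent. The condition then holds for every window, by Lemma~\ref{lem:shatter} with $t=0$.
\end{proof}

\section{Comparison to Earlier Resolutions}
\label{sec:comparison}

We close by comparing our complexes with those of \cite{BrS} and \cite{Yan26}, and by showing that the hypothesis on $F_0$ in Theorem~\ref{thm:classification} is needed.

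\begin{example}
  \label{ex:rank-two}
  Let $X=\PP(\cO(a_0)\oplus\cdots\oplus\cO(a_s))$ over $\PP^r$, where $r,s\geq1$ and $0=a_0\leq\cdots\leq a_s$. The Cox ring has $r+1$ variables of degree $(1,0)$ and one of degree $(-a_i,1)$ for each $i$. By Gale duality, $m(B)$ is the absolute value of the determinant of the two degrees not indexed by $B$. Thus
  \[e(X)=(r+1)(s+1)+\sum_{i<j}(a_j-a_i).\]
  The $i$th term of the resolution in \cite[Theorem~1.1]{BrS} has rank $\binom{r+s}{i}$ times
  \[h^0(\mathbb{F}_{a_s},\cO(r,s))=(r+1)(s+1)+\binom{s+1}{2}a_s.\]
  These numbers agree if $s=1$ or $a_s=0$, and otherwise $e(X)$ is strictly smaller. For the blowup of $\PP^3$ along a line, the ranks are $(8,24,24,8)$ in place of $(9,27,27,9)$. In particular, the agreement with \cite{BrS} observed for Hirzebruch surfaces in \cite[Section~5]{Yan26} does not extend to all of Picard rank 2.
\end{example}

\begin{example}
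  Let $X$ be the surface with rays $(1,0)$, $(0,1)$, $(-1,0)$, $(0,-1)$, $(1,1)$. Then $e(X)=8$, which explains the Betti numbers $(8,16,8)$ computed by machine in \cite[Example~4.5]{Yan26}. Up to sign, the mixed circuits are
  \[(1,1,0,0,-1),\qquad(1,0,0,-1,-1),\qquad(0,1,-1,0,-1).\]
  So $D_0$ has no linear resolution, as found there. The shift drawn in that example is $(\frac16,\frac16,0,0,\frac23)$, which meets our criterion. The printed value $(\frac13,\frac13,0,0,\frac23)$ is orthogonal to the first circuit, and appears to be a misprint.
\end{example}

\begin{example}
  \label{ex:new-window}
  Let $X$ be a smooth complete toric surface whose rays include $v_1=(2,-1)$, $v_2=(-1,2)$, and $v_3=(-1,-1)$. We construct a window that is not of the form $\Theta_\epsilon$. Put $c=\one_{\{1,2,3\}}$, which is a circuit. Choose $\epsilon$ with $c\cdot\epsilon=0$ and with $c'\cdot\epsilon\notin\ZZ$ for all circuits $c'\neq\pm c$. Since $c$ is not mixed, $\Theta_\epsilon$ is a window.

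  Let $T$ be the set of $z\in L_\RR$ for which the first three coordinates of $z-\epsilon$ are integers. It consists of $|\det(v_1,v_2)|=3$ orbits. For $z\in T$, no other coordinate of $z-\epsilon$ is an integer, by the choice of $\epsilon$. The point $u_z=\lceil z-\epsilon\rceil$ determines $z$. It conflicts with $u_z+c$, so $u_z+c\notin\Theta_\epsilon$. Fix $z_0\in T$, and let $\Theta$ be obtained from $\Theta_\epsilon$ by replacing the orbit of $u_{z_0}$ with that of $u_{z_0}+c$. Then $\#\Theta=e(X)$. For each $z\in T$, exactly one of $u_z$ and $u_z+c$ lies in $\Theta$.

  For every $u\in\Theta$ there is a $p\in L_\RR$ with $u_i-1\leq p_i-\epsilon_i\leq u_i$ for all $i$. Suppose that $u,w\in\Theta$, with such points $p$ and $q$, conflict by way of a circuit $c'$. Then $c'_i(p_i-q_i)\geq0$ for all $i$, while $c'\cdot(p-q)=0$. So on the support of $c'$ we have
  \[p_i-\epsilon_i=q_i-\epsilon_i=\min(u_i,w_i),\qquad|u_i-w_i|=1.\]
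  Hence $c'\cdot\epsilon\in\ZZ$, and $c'=\pm c$. It follows that $p=q\in T$ and $\{u,w\}=\{u_p,u_p+c\}$, a contradiction. Thus $\Theta$ is a window.

  On $\Theta$, the function $u\mapsto c\cdot u$ takes both of the values $0$ and $3$. On any $\Theta_{\epsilon'}$, its values lie in a half-open interval of length $3$. So $F_\Theta$ is an optimal linear resolution of the diagonal that arises from no shift.
\end{example}

\begin{example}
  \label{ex:dual}
  For $X=\PP^d$, the set $\Theta_0=\{u : 0\leq\sum u_i\leq d\}$ is a window, and the last term of $F_{\Theta_0}$ is $S(-d,0)^{d+1}$. Since $D_0$ is Cohen--Macaulay, the dual complex is a linear resolution of $\operatorname{Ext}^d_S(D_0,S)$. The sheaf of this module is a line bundle on $\Delta$. After a twist, we obtain a linear resolution of the diagonal with optimal ranks whose $d+1$ generators in homological degree $0$ all have the same bidegree. The generators of $(F_\Theta)_0$ always have distinct bidegrees, so this complex is not of the form $F_\Theta$.
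\end{example}

\end{document}
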